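\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Single-Sample Prophet Inequalities from Gambler's Ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-choice prophet inequality, a gambler is shown independent random
rewards one at a time and may keep $k$ of them, deciding on each as it
appears. Azar, Kleinberg and Weinberg proved that one sample from each
distribution is enough to earn a $1-O(1/\sqrt{k})$ fraction of the expected
offline optimum, even if the order is chosen by an adversary who sees all the
rewards. Their \emph{rehearsal algorithm} is easy to state, but its analysis
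is a long study of a random walk with correlated steps.

We give a short, self-contained proof of their theorem, for the same algorithm
and the same adversary. The correlation can only push the suitably stopped
walk in the gambler's favor, so the gambler's ruin argument applies to it
directly. The proof uses no decorrelation, reflection principle, tail bound or
binomial estimate. It also gives an explicit competitive ratio:
$1-\frac{5}{2\sqrt{k}}$ for the original algorithm, and
$1-\frac{2}{\sqrt{k}}$ after one parameter is retuned.
\end{abstract}

\section{Introduction}

A prophet inequality measures how much is lost by having to make choices
online. A gambler sees rewards $v_1,\dots,v_n$, drawn independently from
distributions $\cD_1,\dots,\cD_n$, and must keep or discard each one on the
spot. His benchmark is a \emph{prophet}, who chooses after seeing all of them.
If each may keep one reward, a gambler who knows the distributions can secure
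half of the prophet's expectation \cite{KS78}. If each may keep $k$, he can
secure a $1-\frac{1}{\sqrt{k+3}}$ fraction \cite{Alaei11}, and a loss of order
$1/\sqrt{k}$ is unavoidable \cite{HKS07}.

Azar, Kleinberg and Weinberg \cite{AKW14} showed that the gambler does not
need the distributions for this. The main theorem of their paper (Theorem~2
there\footnote{References to numbered statements of \cite{AKW14} follow the
arXiv version of July 2013.}) says that their rehearsal algorithm, given one
sample from each $\cD_i$, is $(1-O(1/\sqrt{k}))$-competitive in every arrival
order.

Later work has given simple arguments for neighboring statements. Rubinstein,
Wang and Weinberg \cite{RWW20} obtain the optimal ratio $\frac12$ from one
sample when $k=1$, and Abdi et al.\ \cite{ABHHMS26} obtain $\frac12$ for every
matroid when the order is fixed in advance. Dinev and Weinberg \cite{DW24}
have a simple $(1-O(1/\sqrt{k}))$-competitive algorithm, but it needs a fixed
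order and more information than one sample provides. Nuti and Westbrook
\cite{NW24} use one sample and a single threshold, and show that the best loss
for such rules has order $\sqrt{\log k/k}$. The single-sample allocation
theorem of Faw, Singla and Wang \cite{FSW26}, applied to one resource, also
loses $O(\sqrt{\log k/k})$. None of these implies the theorem of \cite{AKW14},
and we know of no earlier proof of it besides the original.

\subsection{Our results}

The rehearsal algorithm has an integer parameter $b$, the number of extra
copies it makes of its lowest threshold. We prove that its competitive ratio
is at least
\[
1-\frac{1}{b+1}-\frac{b}{k},
\]
even when the adversary sees every sample and every value before choosing the
order. Two choices of $b$ are of interest.
\begin{itemize}
\item \textbf{The original algorithm.} Taking $b=\lfloor 2\sqrt{k}\rfloor$
gives ratio $1-\frac{5}{2\sqrt{k}}$. This is the theorem of \cite{AKW14}, with
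an explicit constant.
\item \textbf{A retuned algorithm.} Taking $b=\lfloor\sqrt{k}\rfloor$ gives
ratio $1-\frac{2}{\sqrt{k}}$.
\end{itemize}

\subsection{Our techniques}

We start from the setup of \cite{AKW14}. Two numbers are drawn from each
distribution, and a coin decides which is the sample and which is the value.
Reading all $2n$ numbers from the largest down produces a walk that rises at
thresholds and falls at values. The two steps governed by one coin are
correlated, and the walk has a jump at a random time.

Most of the original proof is spent removing these two features. It treats
long and short prefixes of the list separately. For long prefixes it uses an
eight-case decorrelation lemma. For short ones it couples the walk to a second
walk by Chernoff bounds, deletes correlated pairs by an injection, and
finishes with the reflection principle and binomial estimates
\cite[Lemmas 8--11]{AKW14}. We keep both features, and argue in three steps.

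\begin{enumerate}
\item \textbf{Counting slots.} Call a value \emph{safe} if the walk later
climbs above the point at which that value left it. In any order, the gambler
earns at least the sum of the safe values. This is implicit in
\cite[Lemma 7, Facts 1 and 2]{AKW14}, where an exchange argument first finds
the worst order. We obtain it from one count that is valid for all orders.

\item \textbf{Gambler's ruin with paired steps.} A value above the lowest
threshold is unsafe only if the steps after it lose at least $b$ before they
gain $1$. For independent fair steps, this has probability at most
$\frac{1}{b+1}$ \cite[Chapter XIV]{Feller}. That argument needs only that the
stopped sum have \emph{nonnegative} mean, and reversing a single coin shows
that this holds for paired steps too. This is the main new step, and it takes
the place of Lemmas 8--11 of \cite{AKW14}.\footnote{The inequality behind it,
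Lemma~\ref{lem:flip}, is an elementary case of negative association
\cite{JP83}. Flipping a step together with its partner also appears inside the
injection of \cite[Lemma 11]{AKW14}. For an uncorrelated walk, Dinev and
Weinberg \cite{DW24} prove a martingale bound that generalizes
\cite[Lemma 10]{AKW14}.}

\item \textbf{Exchanging samples and values.} Reversing all coins but one
shows that the values above the lowest threshold are worth, in expectation, at
least as much as the $k-b-1$ largest values. The same symmetry underlies the
bipartite matching algorithm of \cite{AKW14}.
\end{enumerate}

\section{Preliminaries}

\paragraph{Samples and Values} For each element $i\in\{1,\dots,n\}$, a
\emph{sample} $s_i$ and a \emph{value} $v_i$ are drawn from an unknown
distribution $\cD_i$ on $[0,\infty)$. All $2n$ draws are independent. The
gambler is given the samples at the start, sees the values online, and may
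accept at most $k$ values. (This is the $k$-uniform matroid constraint.) We
assume $n\ge k$, adding elements that are always $0$ if necessary.

\paragraph{Ties} As in \cite{RWW20}, ties are broken at random. Each sample
and each value carries an independent uniform label from $[0,1]$, and equal
numbers are compared by their labels. The $2n$ draws are then strictly ordered
with probability one.

\paragraph{Competitive Ratio} Let $\OPT_m$ be the sum of the $m$ largest
values, so that the prophet earns $\OPT_k$. The $m$ largest of $k$ numbers
have at least the average size, so
\begin{equation}\label{eq:avg}
\OPT_m\ \ge\ \frac{m}{k}\,\OPT_k \qquad (0\le m\le k).
\end{equation}
For given samples, values and labels, let $\ALG$ be the \emph{minimum}, over
all $n!$ arrival orders, of the sum of the accepted values. The algorithm has
competitive ratio $\alpha$ if $\bE[\ALG]\ge\alpha\,\bE[\OPT_k]$ for all
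distributions. Our algorithm uses no randomness other than the labels, so this
covers every adversary, adaptive or not.

\section{A Single-Sample Prophet Inequality for $k$ Choices}

\subsection{The Rehearsal Algorithm}

The algorithm of \cite{AKW14} keeps $k$ slots, each guarded by a threshold
taken from the samples. We state it for any integer $b$ with $0\le b<k$, and
write $r=k-b$.

\begin{center}
\framebox{\begin{minipage}{0.9\textwidth}
\smallskip
$\mathit{Rehearsal}_b$

\medskip
\textbf{1. Offline Phase.} Create $k$ empty slots. Use each of the $r-1$
largest samples as the threshold of one slot, and the $r$th largest sample as
the threshold of the other $b+1$ slots.

\medskip
\textbf{2. Online Phase.} When a value arrives, consider the empty slots whose
thresholds it exceeds. If there are none, reject it. Otherwise accept it, and
place it in one of these slots whose threshold is highest.
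\smallskip
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
For all integers $0\le b<k$, the algorithm $\mathit{Rehearsal}_b$ satisfies
\[
\bE[\ALG]\ \ge\ \Bigl(1-\frac{1}{b+1}-\frac{b}{k}\Bigr)\,\bE[\OPT_k].
\]
In particular, its competitive ratio is at least $1-\frac{5}{2\sqrt{k}}$ when
$b=\lfloor2\sqrt{k}\rfloor$ and $k\ge5$, and at least $1-\frac{2}{\sqrt{k}}$
when $b=\lfloor\sqrt{k}\rfloor$ and $k\ge2$.\footnote{The algorithm in
\cite{AKW14} is written with $b=2\sqrt{k}$, which leaves $r>0$ only for
$k\ge5$. Rounding $b$ up instead of down costs at most a further $1/k$.}
\end{theorem}

Appendix~\ref{app:proof} contains the whole proof, which relies on no outside
result.

\appendix
\begin{center}
{\huge Appendix}
\end{center}

\section{Proof of the Rehearsal Guarantee}\label{app:proof}

\begin{theorem*}[Theorem~\ref{thm:main}, main inequality]
For all integers $0\le b<k$, the algorithm $\mathit{Rehearsal}_b$ has
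competitive ratio at least $1-\frac{1}{b+1}-\frac{b}{k}$.
\end{theorem*}

\subsection{Part I: The walk and the safe values}

Generate the input by drawing a pair of labeled numbers from each $\cD_i$, and
tossing a fair coin to decide which is $s_i$ and which is $v_i$. This gives
the correct joint distribution. Fix the pairs. Until the last step of the
proof, all probabilities refer to the $2^n$ equally likely outcomes of the
coins.

List the $2n$ numbers in decreasing tie-broken order as $Y_1,\dots,Y_{2n}$.
Two \emph{positions} in this list are \emph{partners} if they come from the
same pair. Put $\xi_t=+1$ if position $t$ holds a sample, and $\xi_t=-1$ if it
holds a value. Partners always have opposite signs.

Let $\tau$ be the position of the $r$th largest sample, and locate each slot
at the position of its threshold. There is one slot at each sample before
$\tau$, there are $b+1$ at $\tau$, and there are none elsewhere. An arriving
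value takes the first empty slot after its own position, if there is one. For
$0\le t\le 2n$, define
\[
W(t)=\#\{\text{slots at positions}\le t\}-\#\{\text{values at positions}\le t\}.
\]
The step $W(t)-W(t-1)$ equals $\xi_t$ for $t<\tau$, equals $\xi_\tau+b$ for
$t=\tau$, and is at most $0$ for $t>\tau$. The walk falls only at values, and
then by exactly $1$.

\begin{definition}
A position $j$ that holds a value is \textbf{eligible} if $j<\tau$, and
\textbf{safe} if $W(t)>W(j)$ for some $t>j$.
\end{definition}

Safe positions are eligible, because $W$ never rises after $\tau$. Neither
notion depends on the arrival order. A safe value may be rejected in some
orders, but the gambler is always compensated.

\begin{lemma}\label{lem:safe}
For every outcome of the coins, $\ALG\ge\sum_{j\text{ safe}}Y_j$.
\end{lemma}

\begin{proof}
Fix an arrival order. Let $R_i$ and $U_i$ count the rejected values and the
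unsafe values, respectively, at positions $1,\dots,i$. Put
$M_i=\max_{t\ge i}W(t)$. We claim that
\begin{equation}\label{eq:count}
R_i\ \le\ M_0-M_i\ \le\ U_i \qquad (1\le i\le 2n).
\end{equation}

For the left inequality we may assume $R_i>0$. Let $a$ be the last position
with a slot that is never filled, or $a=0$ if all slots are filled. That slot
was available throughout, so every value before $a$ was accepted and took a
slot at or before $a$. Thus $a<i$, and all $R_i$ rejected values lie in
$(a,i]$. Now let $t\ge i$. Every slot in $(a,t]$ is filled, and the value that
fills it lies after $a$ and before the slot. So $(a,t]$ contains at least
$R_i$ more values than slots, which means $W(t)\le W(a)-R_i$. Maximizing over
$t\ge i$ gives $M_i\le M_0-R_i$.

For the right inequality, suppose that $M_{j-1}>M_j$. Then
$M_{j-1}=W(j-1)>M_j\ge W(j)$. The walk is integral and falls only by single
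units at values. Hence $j$ holds a value, $M_j=W(j)$, and $M_{j-1}-M_j=1$. In
other words, $M$ drops only at unsafe values, and by $1$ each time. This
proves \eqref{eq:count}.

By \eqref{eq:count}, each prefix $1,\dots,i$ contains at least as many
accepted values as safe values. Multiply these inequalities by
$Y_i-Y_{i+1}\ge0$, where $Y_{2n+1}=0$, and sum over $i$.
\end{proof}

\subsection{Part II: Gambler's ruin with paired steps}

The next lemma is all that we need to know about the correlation between
steps.

\begin{lemma}\label{lem:flip}
Let $B$ be an event given by a condition on $(\xi_1,\dots,\xi_{t-1})$ that
stays true when any one coordinate is changed from $+1$ to $-1$. Then
$\bE[\xi_t\one_B]\ge0$.
\end{lemma}

\begin{proof}
Take an outcome in $B$ with $\xi_t=-1$, and reverse the coin of the pair
containing $t$. Now $\xi_t=+1$. The only other sign to change is that of the
partner of $t$, which goes from $+1$ to $-1$, so $B$ still holds. This map is
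injective, and therefore $\Pr[B,\ \xi_t=+1]\ge\Pr[B,\ \xi_t=-1]$.
\end{proof}

\begin{lemma}\label{lem:ruin}
For every position $j$, we have
$\Pr[j\text{ safe}]\ge\frac{b}{b+1}\Pr[j\text{ eligible}]$.
\end{lemma}

\begin{proof}
For $t>j$, let $B_t$ be the event that
\begin{enumerate}
\item[(i)] $\xi_j=-1$,
\item[(ii)] fewer than $r$ of $\xi_1,\dots,\xi_{t-1}$ equal $+1$ (that is,
$t\le\tau$), and
\item[(iii)] $\xi_{j+1}+\dots+\xi_u\le0$ for all $u$ with $j<u<t$.
\end{enumerate}
Each condition involves only $\xi_1,\dots,\xi_{t-1}$, and each survives
changing a $+1$ to a $-1$. By Lemma~\ref{lem:flip}, the random variable
\[
Z=\sum_{t=j+1}^{2n}\xi_t\one_{B_t}
\]
has $\bE[Z]\ge0$.

If $j$ is not eligible, then no $B_t$ occurs and $Z=0$. If $j$ is eligible,
then $Z$ is the running sum $\xi_{j+1}+\xi_{j+2}+\cdots$, stopped as soon as
it reaches $+1$ or has included $\xi_\tau$. In particular $Z\le1$. If $j$ is
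eligible but unsafe, then at each $u$ with $j<u<\tau$ the running sum equals
$W(u)-W(j)\le0$. It therefore runs all the way to $\tau$, and
\[
Z=\xi_{j+1}+\dots+\xi_\tau=W(\tau)-W(j)-b\le-b.
\]
Consequently
\[
0\ \le\ \bE[Z]\ \le\ \Pr[j\text{ safe}]
-b\,\bigl(\Pr[j\text{ eligible}]-\Pr[j\text{ safe}]\bigr),
\]
which rearranges to the claim.
\end{proof}

\subsection{Part III: Comparison with the prophet}

\begin{lemma}\label{lem:swap}
For every position $j$, we have
\[
\Pr[j\text{ eligible}]\ \ge\
\Pr[j\text{ holds one of the $r-1$ largest values}].
\]
\end{lemma}

\begin{proof}
Take an outcome in which $j$ holds a value and at most $r-2$ values precede
it. Reverse every coin except that of the pair containing $j$. Position $j$
still holds a value. Each sample that now precedes it is either one of those
former values or the partner of $j$. There are at most $r-1$ such samples, so
$j$ is eligible. This map on outcomes is injective, which proves the lemma.
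\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:safe}, \ref{lem:ruin} and~\ref{lem:swap}, and then
\eqref{eq:avg}:
\begin{align*}
\bE[\ALG]\ &\ge\ \sum_j Y_j\Pr[j\text{ safe}]
\ \ge\ \frac{b}{b+1}\sum_j Y_j\Pr[j\text{ eligible}]\\
&\ge\ \frac{b}{b+1}\,\bE[\OPT_{r-1}]
\ \ge\ \frac{b}{b+1}\cdot\frac{k-b-1}{k}\,\bE[\OPT_k].
\end{align*}
The last factor equals $1-\frac{1}{b+1}-\frac{b}{k}$. The inequality holds for
every choice of the pairs, so it also holds after averaging over them.
Finally, if $b=\lfloor c\sqrt{k}\rfloor$, then
$\frac{1}{b+1}+\frac{b}{k}\le\bigl(\frac1c+c\bigr)\frac{1}{\sqrt{k}}$. Taking
$c=2$ and $c=1$ gives the two stated ratios.
\end{proof}

\end{document}
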